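\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Hitting balls, strips and cylinders by Bessel-Brownian diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the joint law of the time and place at which a Bessel-Brownian diffusion in $\R^{n+1}$ first hits a ball of codimension one, or the complement of that ball in its hyperplane. Equivalently, we find the Poisson kernels of a ball and of its exterior for $(\lambda^2-\Delta)^{\alpha/2}$, for all $n\geq1$, $0<\alpha<2$ and $\lambda>0$. Each spherical component of the kernel is a sum of two products of solutions of a linear $2\times2$ system. The coefficients of the system are given by a Painlev\'e III function, which we characterize uniquely. For $n=1$ this replaces the contour integral of Byczkowski, Ma{\l}ecki and Ryznar by a two-term formula. Strips and cylinders follow, including the entrance law of the isotropic stable process into a slab.
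\end{abstract}

\section{Introduction}

A Bessel-Brownian diffusion is a pair $\mathbf Y=(R,B)$, where $R$ is a Bessel process of index $-\alpha/2$, $0<\alpha<2$, reflected at $0$, and $B$ is an independent Brownian motion in $\R^n$. Its trace on $\{0\}\times\R^n$ is the isotropic $\alpha$-stable process \cite{MO}. For an open set $D\subset\R^n$ let $\tau_D=\inf\{t>0: R_t=0,\ B_t\notin D\}$ and
\begin{equation}\label{defP}
P^\lambda_D(x,y)\,dy=E^{(0,x)}\bigl[e^{-\lambda^2\tau_D/2};\ \tau_D<\infty,\ B(\tau_D)\in dy\bigr],\qquad x\in D .
\end{equation}
These kernels determine the joint law of the hitting time and place. For fixed $\lambda$, \eqref{defP} is the Poisson kernel of $D$ for the operator $(\lambda^2-\Delta)^{\alpha/2}$, which is associated with the \emph{relativistic stable process}.

Byczkowski, Ma{\l}ecki and Ryznar computed $P^\lambda_D$ for a \emph{half-space} \cite{BMR1,BMR2}. For an \emph{interval} they represented it as a contour integral, over the spectral parameter, of a product of three spheroidal wave functions \cite[Theorem 4.6]{BMR2}, and from this they described the kernel of a \emph{strip}. For a \emph{ball}, the case $\lambda=0$ goes back to M.~Riesz (see \cite{BGR}), and the Brownian analogue is due to Wendel \cite{We}. For $\lambda>0$ and $n\geq2$ sharp estimates are available \cite{Ry,CKS}, but we know of no formula, apart from the spheroidal expansions of diffraction theory, which correspond to $\alpha=1$. The entrance law of the stable process into a \emph{slab} was studied by Kyprianou, Medina and Pardo \cite{KMP}, who gave a conditional description and a simulation method and left a closed form open.

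Our aim is to compute $P_D^\lambda$ for a ball of any dimension, for its exterior, and for the products of these sets with a Euclidean space. In the simplest case, $D=(-1,1)$ and $y>1$, the result reads
\begin{equation*}
P^\lambda_D(x,y)=\frac{\sin(\pi\alpha/2)}{\pi}\left(\frac{1-x^2}{y^2-1}\right)^{\alpha/2}
\frac{\Phi_0(x)\Psi_1(y)+\Phi_1(x)\Psi_0(y)}{(1+pq)(y-x)} .
\end{equation*}
Here $\Phi$ and $\Psi$ come from the two Frobenius solutions of a linear system, and $p,q$ are the values at $\lambda$ of a distinguished solution of a Painlev\'e system. The general result is Theorem \ref{ball}.

The closest work in method is that of Atas and Bogomolny \cite{AB}, which extends ideas of Latta \cite{La} and Myers \cite{My}. They solve the convolution equation with kernel $|x|^{\vartheta}K_\vartheta(\lambda|x|)$ on an interval, for exponential right-hand sides, by means of a Painlev\'e III function from the family studied in \cite{MTW}. In the notation below, they obtain our differential equations for $a_0$, $a_1$ and $q$ when $d=1$ and $\sigma<0$. The new points here are the two-term form of the Poisson kernel, the passage to all dimensions, and the characterization of $p$ and $q$. Commuting an operator with multiplication by the variable, as we do in Lemma \ref{CD}, is a device from the theory of integrable kernels \cite{IIKS,TW}.

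Section 2 defines the special functions and recalls what we need about Bessel potentials. Section 3 links the diffusion to the analytic problem. The main argument is in Section 4, where we find the joint law of the hitting time and the hitting radius. Section 5 deduces the formulas for balls, strips and cylinders. The uniqueness of the Painlev\'e functions is proved in the Appendix.

\section{Preliminaries}

Throughout, $s=\alpha/2$, $d\geq1$ is an integer, $\nu=d/2-1$, $i\in\{0,1\}$ and $\eps=\pm1$. We assume $\lambda>0$ unless stated otherwise. In any dimension we write
\[
\Omega_+=\{|x|<1\},\qquad \Omega_-=\{|x|>1\}.
\]

\subsection{Special functions}

\subsubsection*{Modified Bessel functions}
Put $h_i^+(r)=r^{-\nu}I_{\nu+i}(\lambda r)$, $h_i^-(r)=r^{-\nu}K_{\nu+i}(\lambda r)$, and
\[
\D_0=\frac{d}{dr},\qquad \D_1=\frac{d}{dr}+\frac{d-1}{r}.
\]
The recurrence relations, the Wronskian formula and scaling give
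\begin{equation}\label{bessel}
\D_ih_i^\eps=\eps\lambda h^\eps_{1-i},\qquad
\lambda r^{d-1}(h_0^+h_1^-+h_1^+h_0^-)=1,\qquad
\lambda\partial_\lambda h_i^\eps=(r\partial_r+\nu)h_i^\eps .
\end{equation}

\subsubsection*{Painlev\'e functions}
For $0<|\sigma|<1$ consider the following system on $t>0$:
\begin{equation}\label{P}
q'=1-q^2-\frac{\gamma}{t}\,q,\qquad p'=p^2-1+\frac{\gamma}{t}\,p,\qquad
\gamma=d-1+2\sigma\,\frac{1-pq}{1+pq}.
\end{equation}
Elimination of $p$ leads to the third Painlev\'e equation
\[
q''=\frac{(q')^2}{q}-\frac{q'}{t}+\frac{(d-2-2\sigma)q^2+d+2\sigma}{t}+q^3-\frac1q ,
\]
although we use only the form \eqref{P}.

\begin{prop}\label{unique}
For $0<\sigma<1$ the system \eqref{P} has exactly one solution on $(0,\infty)$ such that $0<p\leq1$, $0<q\leq1$ and $q(0+)=0$.
\end{prop}

Existence is shown in Lemma \ref{ident} and uniqueness in the Appendix. We denote this solution by $p_{d,\sigma}$, $q_{d,\sigma}$, $\gamma_{d,\sigma}$. For $-1<\sigma<0$ we define
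\begin{equation}\label{backlund}
\begin{gathered}
q_{d,\sigma}=p_{d,\sigma+1},\qquad
\gamma_{d,\sigma}=2t\bigl(q_{d,\sigma}^{-1}-q_{d,\sigma}\bigr)-\gamma_{d,\sigma+1},\\
p_{d,\sigma}=\frac1{q_{d,\sigma}}\cdot\frac{2\sigma+d-1-\gamma_{d,\sigma}}{2\sigma-d+1+\gamma_{d,\sigma}} .
\end{gathered}
\end{equation}
Lemma \ref{ident} also shows that these functions are finite, satisfy $1+pq\neq0$, and solve \eqref{P}.

\subsubsection*{The functions $\Phi$ and $\Psi$}
Let $p=p_{d,\sigma}(\lambda)$ and $q=q_{d,\sigma}(\lambda)$, and consider the linear system
\begin{equation}\label{lin}
\begin{pmatrix}\D_0y_0\\ \D_1y_1\end{pmatrix}
=\lambda\begin{pmatrix}y_1\\ y_0\end{pmatrix}
+\frac{2\sigma}{(1+pq)(1-r^2)}
\begin{pmatrix}pqr&-p\\ -q&r\end{pmatrix}\begin{pmatrix}y_0\\ y_1\end{pmatrix}.
\end{equation}
The point $r=1$ is a regular singular point. The residue there has eigenvalues $0$ and $-\sigma$, with eigenvectors $(1,q)$ and $(p,-1)$. Since $\sigma$ is not an integer, there is a unique basis of solutions of the form
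\[
(\Phi_0,\Phi_1),\qquad |r^2-1|^{-\sigma}(\Psi_0,-\Psi_1),
\]
where $\Phi_i,\Psi_i$ are analytic on $(0,\infty)$ and
\[
\Phi_0(1)=1,\quad \Phi_1(1)=q,\qquad \Psi_0(1)=p,\quad \Psi_1(1)=1 .
\]
By \eqref{ab} below, $\Phi$ extends smoothly to $r=0$. For $0\leq r<1<\rho$ we put
\begin{equation}\label{K}
\K_{d,\sigma}(r,\rho)=\K_{d,\sigma}(\rho,r)=
\frac{\rho\,\Phi_0(r)\Psi_1(\rho)+r\,\Phi_1(r)\Psi_0(\rho)}{(1+pq)(\rho^2-r^2)} .
\end{equation}

\subsection{Bessel potentials}

\subsubsection*{The Dirichlet problem}
Let $L=\lambda^2-\Delta$ on $\R^d$. For real $\mu$ the Fourier multiplier $L^\mu$ maps the Sobolev space $H^t$ isomorphically onto $H^{t-2\mu}$. Away from the origin its convolution kernel is smooth and decreases rapidly with all derivatives. For $\mu<0$ the kernel is positive. We use the pairing $\la f,g\ra=|\Sp^{d-1}|^{-1}\int f\cdot g$.

Let $\Omega=\Omega_\pm$, and let $H^t_\Omega$ consist of the elements of $H^t$ supported in $\overline\Omega$. Since $C_c^\infty(\Omega)$ is dense in $H_\Omega^t$ \cite[Theorem 3.29]{Mc},
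\begin{equation}\label{orth}
\la f,k\ra=0\quad\text{if } f\in H^t_\Omega,\ k\in H^{-t}\text{ and } k=0\text{ in }\Omega .
\end{equation}
By the Lax-Milgram theorem, for each $k\in H^{-\mu}$ there is exactly one $f\in H^\mu_\Omega$ with $L^\mu f=k$ in $\Omega$. We write $f=G^\mu_\Omega k$. The operator $G^\mu_\Omega:H^{-\mu}\to H^\mu$ commutes with orthogonal maps. It depends smoothly on $\lambda$, because the form $\la L^\mu f,g\ra$ does.

For $\mu>-1$ let $\cE^\mu_\Omega$ be the space of functions $|1-|x|^2|^{\mu}F(x)\mathbf 1_\Omega(x)$ with $F$ in the Schwartz class. It is contained in $H^\mu_\Omega$. We rely on the following regularity theorem.

\begin{prop}[H\"ormander, Grubb]\label{reg}
If $\mu>-1$ and $k\in H^{-\mu}$ agrees in $\Omega$ with a Schwartz function, then $G^\mu_\Omega k\in\cE^\mu_\Omega$.
\end{prop}

For bounded smooth domains this is \cite[Theorem 2]{Gr}, since $L^\mu$ is a classical elliptic operator of type $\mu$ with factorization index $\mu$. For $\Omega_-$, put $f=G^\mu_\Omega k$ and take $\chi\in C_c^\infty$ equal to $1$ near the closed unit ball. The identity $f=L^{-\mu}(L^\mu f)$ shows that $(1-\chi)f$ is a Schwartz function, so the same theorem applies to $\chi f$ on an annulus.

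\subsubsection*{Radial functions and radial fields}
A radial distribution is said to be of \emph{type $0$}, and an $O(d)$-equivariant vector field of \emph{type $1$}. Where they are functions, they have the forms $f(|x|)$ and $f(|x|)x/|x|$, and we identify them with the profile $f(r)$.

Let $\D$ be the gradient on type $0$ and the divergence on type $1$. Let $\X$ be multiplication by $x$ on type $0$ and the scalar product with $x$ on type $1$. Both operators exchange the types. On profiles of type $i$ they act as $\D_i$ and as multiplication by $r$. The Fourier transform gives
\begin{align}
L^\mu\X&=\X L^\mu-2\mu\,\D L^{\mu-1},\label{comm1}\\
L^\mu(x\cdot\nabla)&=(x\cdot\nabla+2\mu)L^\mu-2\mu\lambda^2L^{\mu-1}.\label{comm2}
\end{align}

We regard $h_i^\eps$ as being of type $i$. Solving Bessel's equation, we see that
\begin{equation}\label{onedim}
\text{if $w\in H^t$ is of type $i$ and $Lw=0$ in $\Omega_\eps$, then $w$ is a multiple of $h_i^\eps$ in $\Omega_\eps$.}
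\end{equation}
We make $h_i^\eps$ a Schwartz function by multiplying it by a fixed radial cut-off equal to $1$ near $\overline{\Omega}_\eps$. Then $Lh_i^{-\eps}\in C_c^\infty(\Omega_\eps)$, and Green's formula together with \eqref{bessel} yields
\begin{equation}\label{green}
\la h_i^\eps,Lh_i^{-\eps}\ra=1 .
\end{equation}

\section{The diffusion and the relativistic stable process}

The next proposition is a version of \cite[Proposition 3.1]{BMR2} in which the hitting time may be infinite.

\begin{prop}\label{link}
Let $\Omega=\Omega_\eps\subset\R^d$ and $x\in\Omega$. The measure in \eqref{defP} has a density $P^\lambda_\Omega(x,\cdot)$ which is smooth in $\Omega_{-\eps}$, and
\[
\int P^\lambda_\Omega(x,y)u(y)\,dy=u(x)-G^s_\Omega L^su(x),\qquad u\in C_c^\infty(\R^d).
\]
Moreover, $G^s_\Omega$ preserves positivity.
\end{prop}

\begin{proof}
Let $S$ be the inverse local time of $R$ at $0$, normalized so that $Ee^{-\theta S_t/2}=e^{-t\theta^s}$ (see \cite{MO}). Let $X_t=B(S_t)$ and let $T$ be the exit time of $X$ from $\Omega$. Clearly $\tau_\Omega\leq S_T$. By the strong Markov property, $\tau_\Omega$, if finite, is a limit from the right of zeros of $R$. It therefore belongs to the range of $S$, and $\tau_\Omega=S_T$.

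Killing $X$ by the functional $e^{-\lambda^2S_t/2}$ gives a killed L\'evy process with generator $-L^s$. This is the relativistic stable process with parameter $m=\lambda^\alpha$, killed at rate $m$, and \eqref{defP} is its exit distribution. Its Green operator in $\Omega$ is $G^s_\Omega$ \cite[Section 4.4]{FOT}, which is therefore positive. Dynkin's formula gives the stated identity, both sides being continuous in $\Omega$.

The exit distribution is dominated by the one for $\lambda=0$, which is absolutely continuous \cite{BGR}. By the Ikeda-Watanabe formula \cite{IW}, its density is the convolution of a finite measure on $\Omega$ with the L\'evy density. Hence it is smooth in $\Omega_{-\eps}$.
\end{proof}

\section{Hitting distributions: the radial part}

In this section we work in $\R^d$ and allow negative orders. Fix $\eps$ and $0<|\mu|<1$, and put
\[
\Omega=\Omega_\eps,\qquad \Omega^*=\Omega_{-\eps},\qquad \sigma=\eps\mu,\qquad
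a_i=G^\mu_\Omega h_i^\eps,\qquad b_i=G^{-\mu}_{\Omega^*}h_i^{-\eps}.
\]
For $f\in\cE^\mu_\Omega$ of type $i$, let $[f]$ be the limit of $|1-r^2|^{-\mu}f(r)$ as $r\to1$ within $\Omega$. By Proposition \ref{reg} we may define
\[
c_i=[a_i],\qquad c_i^*=\lim_{\rho\to1}|1-\rho^2|^{\mu}b_i(\rho),\qquad W=c_0c_1^*+c_1c_0^*,
\]
where $\rho\to1$ within $\Omega^*$. The substitution $(\eps,\mu)\mapsto(-\eps,-\mu)$ exchanges $(a_i,c_i)$ with $(b_i,c_i^*)$ and preserves $\sigma$ and $W$. We call it \emph{duality}. Finally, let
\[
\Pi u=u-G^\mu_\Omega L^\mu u .
\]

\subsection{A two-term formula}

\begin{lem}\label{CD}
If $u\in C_c^\infty(\Omega^*)$ is of type $i$, then in $\Omega$ we have $\Pi u(r)=\int\Pi_i(r,\rho)u(\rho)\rho^{d-1}d\rho$, where
\begin{equation}\label{Pi}
\Pi_i(r,\rho)=2\sigma\lambda\,\frac{\rho\,a_i(r)b_{1-i}(\rho)+r\,a_{1-i}(r)b_i(\rho)}{\rho^2-r^2}.
\end{equation}
Moreover, $W=\sin(\pi\mu)/(\pi\mu\lambda)$.
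\end{lem}

\begin{proof}
Let $v=\Pi u$. Since $L^\mu v=0$ in $\Omega$, \eqref{onedim} shows that $L^{\mu-1}v=\beta h_i^\eps$ in $\Omega$ for some number $\beta$. By \eqref{green},
\[
\beta=\la L^{\mu-1}v,Lh_i^{-\eps}\ra=\la L^\mu v,h_i^{-\eps}\ra
=\la L^\mu v,L^{-\mu}b_i\ra=\la v,b_i\ra=\la u,b_i\ra .
\]
The third equality is \eqref{orth} for $L^\mu v\in H^{-\mu}_{\Omega^*}$, and the last one is \eqref{orth} for $v-u\in H^\mu_\Omega$. Thus
\begin{equation}\label{key}
L^{\mu-1}\Pi u=\la u,b_i\ra\,h_i^\eps\quad\text{in }\Omega .
\end{equation}
The function $\Pi\X u-\X\Pi u$ belongs to $\cE^\mu_\Omega\subset H^\mu_\Omega$. By \eqref{comm1}, \eqref{key} and \eqref{bessel}, its image under $L^\mu$ equals $2\sigma\lambda\la u,b_i\ra h^\eps_{1-i}$ in $\Omega$. Therefore
\[
\Pi\X u-\X\Pi u=2\sigma\lambda\la u,b_i\ra\,a_{1-i}.
\]
Using this for $u$ and for $\X u$, we get
\[
\Pi(|x|^2u)-|x|^2\Pi u=2\sigma\lambda\bigl(\la\X u,b_{1-i}\ra\,a_i+\la u,b_i\ra\,\X a_{1-i}\bigr).
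\]
Evaluate at a fixed radius $r$ in $\Omega$ and replace $u(\rho)$ by $u(\rho)/(\rho^2-r^2)$. This gives \eqref{Pi}.

To find $W$ we may assume, by duality, that $\mu>0$. Take a radial $u\in C_c^\infty(\R^d\setminus\{0\})$ with $u(1)=1$. By Proposition \ref{link} with $s=\mu$, the operator $\Pi$ is given by a measure with no mass on the sphere, so the integral formula for $\Pi u$ still holds. By Proposition \ref{reg}, $\Pi u(r)\to1$ as $r\to1$. We substitute $\rho^2-1=(1-r^2)z$ and use dominated convergence to obtain
\[
1=\mu\lambda W\int_0^\infty\frac{z^{-\mu}}{1+z}\,dz=\frac{\pi\mu\lambda W}{\sin(\pi\mu)} .\qedhere
\]
\end{proof}

\subsection{Differential equations}

Let $\M_i$ be the space of all $f\in H^{\mu-1}_\Omega$ of type $i$ such that $L^\mu f=0$ in $\Omega$. Put
\[
N_i=G^{\mu-1}_\Omega h_i^\eps,\qquad
M_i(r)=\frac{c^*_{1-i}\,a_i(r)+c_i^*\,r\,a_{1-i}(r)}{W(1-r^2)} .
\]
Directly from the definition,
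\begin{equation}\label{M}
M_i-rM_{1-i}=\frac{c^*_{1-i}}{W}\,a_i,\qquad\quad
M_i(r)\sim\frac{|1-r^2|^\mu}{1-r^2}\quad\text{as } r\to1 .
\end{equation}

\begin{lem}\label{martin}
The space $\M_i$ is spanned by $N_i$, and in $\Omega$ each of its elements is a multiple of $M_i$.
\end{lem}

\begin{proof}
Clearly $N_i\in\M_i$. If $f\in\M_i$, then $L^{\mu-1}f=\beta h_i^\eps$ in $\Omega$ by \eqref{onedim}, so $f=\beta N_i$.

For $u\in C_c^\infty(\Omega^*\setminus\{0\})$ of type $1-i$ we have $\D\Pi u-\Pi\D u\in\M_i$. Integration by parts shows that its profile in $\Omega$ is $\int Q(r,\rho)u(\rho)\rho^{d-1}d\rho$, where
\[
Q=\D_{1-i}^{(r)}\Pi_{1-i}+\D_i^{(\rho)}\Pi_i
\]
and the superscripts indicate the variable. The restrictions of $\M_i$ to $\Omega$ form a space of dimension at most one, which is closed under pointwise limits. So this space contains every $Q(\cdot,\rho)$, and also
\[
\lim_{\rho\to1}(1-\rho^2)|1-\rho^2|^\mu Q(\cdot,\rho)=4\mu\sigma\lambda W M_i\neq0 .\qedhere
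\]
\end{proof}

\begin{lem}\label{trace}
We have $c_i\neq0$. If $f\in\cE^\mu_\Omega$ is of type $i$, $k\in H^{1-\mu}$ and $L^\mu f=k$ in $\Omega$, then
\[
[f]=c_i\,\frac{\la N_i,k\ra}{\la N_i,h_i^\eps\ra}.
\]
\end{lem}

\begin{proof}
If $[f]=0$, then $f\in\cE^{\mu+1}_\Omega\subset H^{\mu+1}_\Omega$, and \eqref{orth} gives
\[
\la N_i,k\ra=\la N_i,L^\mu f\ra=\la L^\mu N_i,f\ra=0 .
\]
On the other hand, $\la N_i,h_i^\eps\ra=\la N_i,L^{\mu-1}N_i\ra>0$. Hence $[a_i]\ne0$. For general $f$, apply the first step to $f-[f]a_i/c_i$.
\end{proof}

\begin{lem}\label{odes}
In $\Omega$ we have
\begin{equation}\label{oder}
\D_ia_i=\eps\lambda a_{1-i}-2\mu c_iM_{1-i}.
\end{equation}
The numbers $c_i$ are differentiable functions of $\lambda$, and
\begin{equation}\label{odel}
\lambda c_i'=\eps\lambda c_{1-i}+\Bigl(\nu-2\mu-i(d-1)+\frac{2\mu c_ic^*_{1-i}}{W}\Bigr)c_i .
\end{equation}
\end{lem}

\begin{proof}
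By \eqref{bessel}, $\D a_i-\eps\lambda a_{1-i}\in\M_{1-i}$, so in $\Omega$ it is a multiple of $M_{1-i}$. Since
\begin{equation}\label{sing}
\partial_ra_i\sim-2\mu c_i\,\frac{|1-r^2|^\mu}{1-r^2}\quad\text{as }r\to1,
\end{equation}
comparison with \eqref{M} gives \eqref{oder}.

Write $a=a_i$ and $h=h_i^\eps$, and let a dot denote $\partial_\lambda$. Then $\dot a\in H^\mu_\Omega$ and
\begin{equation}\label{dot}
L^\mu\dot a=k\quad\text{in }\Omega,\qquad\text{where }\ k=\dot h-2\mu\lambda L^{\mu-1}a .
\end{equation}
In $\Omega$ we have $L\dot h=-2\lambda h$, so $L^{\mu-1}a+\dot h/(2\lambda)$ is a multiple of $h$ there, by \eqref{onedim}. Hence $k$ agrees in $\Omega$ with a Schwartz function, and $\dot a\in\cE^\mu_\Omega$.

Next we check that $c_i'=[\dot a]$. Indicate the parameter by a subscript. In $\Omega$,
\[
L_\lambda^\mu a_t=k_t,\qquad\text{where }\ k_t=h_t+(L_\lambda^\mu-L_t^\mu)a_t .
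\]
The operators $L_\lambda^\mu-L_t^\mu$ form a smooth family of order $2\mu-2$ which vanishes at $t=\lambda$. So $t\mapsto k_t\in H^{1-\mu}$ is differentiable at $\lambda$, with derivative $k$. Lemma \ref{trace}, with $\lambda$ fixed, now shows that $t\mapsto[a_t]$ has derivative $[\dot a]$ at $\lambda$.

By \eqref{dot}, \eqref{comm2} and the last identity in \eqref{bessel},
\[
\lambda\dot a-(x\cdot\nabla)a-(\nu-2\mu)a\in\M_i .
\]
By Lemma \ref{martin} and \eqref{sing}, this element equals $2\mu c_iM_i$ in $\Omega$. We express $r\partial_ra$ by means of \eqref{oder} and get
\[
\lambda\dot a_i=\eps\lambda r\,a_{1-i}+\bigl(\nu-2\mu-i(d-1)\bigr)a_i+2\mu c_i(M_i-rM_{1-i}).
\]
Using \eqref{M} and applying $[\,\cdot\,]$ we obtain \eqref{odel}.
\end{proof}

\begin{lem}\label{ident}
Let $\eps=+1$, so that $\mu=\sigma$. Then $c_1/c_0=q_{d,\sigma}(\lambda)$, $c_0^*/c_1^*=p_{d,\sigma}(\lambda)$, and
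\begin{equation}\label{ab}
a_i(r)=c_0(1-r^2)^\sigma\Phi_i(r),\qquad b_i(\rho)=c_1^*(\rho^2-1)^{-\sigma}\Psi_i(\rho),\qquad r<1<\rho .
\end{equation}
\end{lem}

\begin{proof}
Put $q=c_1/c_0$ and $p=c_0^*/c_1^*$. By Lemma \ref{trace} and duality, these numbers are finite and nonzero. Also $W=c_0c_1^*(1+pq)$, so $1+pq\neq0$. Define $\gamma$ as in \eqref{P}. Equation \eqref{odel} and its dual give
\[
\lambda q'/q=\lambda(q^{-1}-q)-\gamma,\qquad \lambda p'/p=\lambda(p-p^{-1})+\gamma .
\]
Thus $p$ and $q$, as functions of $\lambda$, solve \eqref{P} on $(0,\infty)$.

With $\kappa=2\sigma/(1+pq)$, equation \eqref{oder} and its dual read
\begin{align*}
\D_0a_0&=\lambda a_1-\kappa\,\frac{ra_0+pa_1}{1-r^2},&
\D_1a_1&=\lambda a_0-\kappa q\,\frac{a_0+pra_1}{1-r^2},\\
\D_0b_0&=-\lambda b_1+\kappa p\,\frac{qrb_0+b_1}{1-r^2},&
\D_1b_1&=-\lambda b_0+\kappa\,\frac{qb_0+rb_1}{1-r^2}.
\end{align*}
So both $(1-r^2)^{-\sigma}(a_0,a_1)$ and $(b_0,-b_1)$ solve \eqref{lin} with the present $p,q$. The first solution is smooth up to $r=1$. The second is $(r^2-1)^{-\sigma}$ times a smooth function. This yields \eqref{ab}, once $p$ and $q$ are identified.

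\emph{The case $\sigma>0$.} We use Proposition \ref{link} with $s=\sigma$. In the ball, $h_0^+$ is a positive multiple of $\int_{\Sp^{d-1}}\cosh(\lambda x\cdot\theta)\,d\theta$, so $h_1^+=|\nabla h_0^+|/\lambda\leq h_0^+\tanh\lambda$. Positivity of $G^\sigma_\Omega$ gives $|a_1|\leq a_0\tanh\lambda$. Hence
\[
c_0>0,\qquad |q|\leq\tanh\lambda,\qquad q(0+)=0 .
\]
The operators $\Pi$ and $L^{\sigma-1}$ are positive, so \eqref{key} gives $b_0\geq0$ and thus $c_0^*>0$. Positivity of $\Pi$ also implies $\Pi_1\leq\Pi_0$. By \eqref{Pi},
\begin{equation}\label{pm}
\Pi_0\pm\Pi_1=2\sigma\lambda\,\frac{a_0(r)b_1(\rho)\pm a_1(r)b_0(\rho)}{\rho\mp r},
\end{equation}
and therefore $c_0c_1^*\geq c_1c_0^*$. Since $W>0$, it follows that $c_1^*>0$, $p>0$ and $-1<pq\leq1$. In particular $\gamma\geq0$.

Now $p'\geq p^2-1$ and $p$ does not blow up, so $p\leq1$. Suppose that $q(t_0)\leq0$. Since $q'+\gamma q/t=1-q^2>0$, we get $q<0$ on $(0,t_0)$, and then $q'>0$ there. This contradicts $q(0+)=0$. Hence $q>0$, and $(p,q)$ is the solution described in Proposition \ref{unique}.

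\emph{The case $\sigma<0$.} Let a tilde mark the objects belonging to $\eps=+1$ and the order $\tilde\mu=\sigma+1\in(0,1)$. Then $a_i=\tilde N_i$, so $a_i=c_i\tilde M_i$ in $\Omega$ by Lemma \ref{martin} and \eqref{M}. As the $a_i$ are integrable functions, \eqref{M} gives the following identity of distributions on $\R^d$:
\[
\frac{a_{1-i}}{c_{1-i}}-\frac{\X a_i}{c_i}=\frac{\tilde c_i^{\,*}}{\tilde W}\,\tilde a_{1-i}.
\]
Apply $L^{\tilde\mu}$ and restrict to $\Omega$. By \eqref{comm1} we get $c_i\tilde c_i^{\,*}=2\tilde\mu\lambda\tilde W$ for both values of $i$. Hence $q=\tilde c_0^{\,*}/\tilde c_1^{\,*}=p_{d,\sigma+1}$. Comparing the equations \eqref{P} for $q$ and for $p_{d,\sigma+1}$ gives the formula for $\gamma$ in \eqref{backlund}. The formula for $p$ follows from the definition of $\gamma$, since $2\sigma-d+1+\gamma=4\sigma/(1+pq)\neq0$.
\end{proof}

\subsection{Hitting time and hitting radius}

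\begin{thm}\label{radial}
Let $x\in\Omega_\eps\subset\R^d$, $r=|x|$, $\tau=\tau_{\Omega_\eps}$ and $\sigma=\eps\alpha/2$. For radii $\rho$ in $\Omega_{-\eps}$ we have
\begin{equation}\label{rad1}
E^{(0,x)}\bigl[e^{-\lambda^2\tau/2};|B_\tau|\in d\rho\bigr]
=\frac{2\sin(\pi\alpha/2)}{\pi}\left|\frac{1-r^2}{1-\rho^2}\right|^{\alpha/2}\K_{d,\sigma}(r,\rho)\,\rho^{d-1}d\rho .
\end{equation}
With an additional factor $\tau$, the variables separate:
\begin{equation}\label{rad2}
E^{(0,x)}\bigl[\tau e^{-\lambda^2\tau/2};|B_\tau|\in d\rho\bigr]
=\frac{2\sin(\pi\alpha/2)}{\pi\lambda}\left|\frac{1-r^2}{1-\rho^2}\right|^{\alpha/2}
\frac{\Phi_0(r\wedge\rho)\Psi_0(r\vee\rho)}{1+pq}\,\rho^{d-1}d\rho .
\end{equation}
\end{thm}

\begin{proof}
Take $\mu=s$. By Proposition \ref{link} and Lemma \ref{CD}, the left side of \eqref{rad1} is $\Pi_0(r,\rho)\rho^{d-1}d\rho$. We substitute \eqref{ab} into \eqref{Pi}, after applying duality if $\eps=-1$. The product of the two constants in \eqref{ab} is $W/(1+pq)$, and $2s\lambda W=2\sin(\pi s)/\pi$. Since $\sigma$ and $\rho^2-r^2$ have the same sign, \eqref{rad1} follows.

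Let $u\in C_c^\infty(\Omega^*)$ be radial. We differentiate the relation $L^s\Pi u=0$ in $\Omega$ with respect to $\lambda$. As $\partial_\lambda\Pi u\in H^s_\Omega$, \eqref{key} gives
\[
\partial_\lambda\Pi u=-2s\lambda\la u,b_0\ra\,a_0 .
\]
On the other hand, the difference quotients of $\Pi u(x)$ converge to $-\lambda E^{(0,x)}[\tau e^{-\lambda^2\tau/2}u(B_\tau)]$ uniformly in $x\in\Omega$. Now \eqref{rad2} follows from \eqref{ab} as before.
\end{proof}

\section{Hitting distributions in $\R^{n+1}$}

\subsection{A ball and its exterior}

Put $Z_\ell(x,y)=\sum_jV_j(x)V_j(y)$, where the $V_j$ form a basis of the real homogeneous harmonic polynomials of degree $\ell$ on $\R^n$, orthonormal for the surface measure on $\Sp^{n-1}$. For $n\geq3$, in terms of Gegenbauer polynomials,
\[
Z_\ell(x,y)=\frac{2\ell+n-2}{(n-2)|\Sp^{n-1}|}\,|x|^\ell|y|^\ell\,C_\ell^{(n/2-1)}\Bigl(\frac{x\cdot y}{|x||y|}\Bigr).
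\]
The following theorem is our main result.

\begin{thm}\label{ball}
Let $n\geq1$, $0<\alpha<2$ and $\lambda>0$. Let $D$ be either the unit ball of $\R^n$, with $\sigma=\alpha/2$, or its exterior, with $\sigma=-\alpha/2$. Then for $x\in D$ and $y\notin\overline D$,
\begin{equation}\label{main}
P^\lambda_D(x,y)=\frac{2\sin(\pi\alpha/2)}{\pi}\left|\frac{1-|x|^2}{1-|y|^2}\right|^{\alpha/2}
\sum_{\ell=0}^\infty\K_{n+2\ell,\sigma}(|x|,|y|)\,Z_\ell(x,y),
\end{equation}
where $\K$ is given by \eqref{K}. The series converges uniformly in $y$ on each sphere centred at the origin.
\end{thm}

\begin{proof}
We use Bochner's relation, as is done for the fractional Laplacian in \cite{DKK}. Let $V$ be a homogeneous harmonic polynomial of degree $\ell$ on $\R^n$, and let $d=n+2\ell$. Consider the map which sends a radial function on $\R^d$ with profile $f$ to the function $V(x)f(|x|)$ on $\R^n$. Up to constant factors, it is an $L^2$ isometry and intertwines the Fourier transforms \cite[Chapter IV, Theorem 3.10]{SW}. Hence it extends to all $H^t$, intertwines the operators $L^s$, and respects the spaces $H^t_{\Omega_\pm}$. It therefore intertwines the operators $G^s_D$ and $\Pi$.

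For a radial $u$, smooth and compactly supported outside $\overline D$, we conclude that
\[
\int P_D^\lambda(x,y)V(y)u(|y|)\,dy=V(x)\int\Pi_0(|x|,\rho)u(\rho)\rho^{n+2\ell-1}d\rho ,
\]
where $\Pi_0$ is computed in dimension $n+2\ell$. Consequently
\[
\int_{\Sp^{n-1}}P_D^\lambda(x,\rho\theta)V(\theta)\,d\theta=\rho^\ell\,V(x)\,\Pi_0(|x|,\rho).
\]
By \eqref{rad1}, the right side of \eqref{main} is thus the spherical harmonic expansion of $\theta\mapsto P^\lambda_D(x,\rho\theta)$. This function is smooth by Proposition \ref{link}, so the expansion converges to it uniformly.
\end{proof}

With $\lambda=m^{1/\alpha}$, formula \eqref{main} is the $m$-Poisson kernel, in the sense of \cite{BMR2}, of the relativistic $\alpha$-stable process with parameter $m$.

\begin{rem}
If we put $\lambda=p=q=0$ in \eqref{lin}, then $\Phi=(1,0)$, $\Psi=(0,\rho^{1-d})$ and $\K_{d,\sigma}=\rho^{2-d}/(\rho^2-r^2)$. The series in \eqref{main} then sums to $|\Sp^{n-1}|^{-1}|x-y|^{-n}$, in agreement with Riesz's formula for the ball.
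\end{rem}

\subsection{Intervals, strips and cylinders}

For $n=1$ only the functions with $d=1$ are needed. We extend $\Phi_0$ to $(-1,1)$ as an even function and $\Phi_1$ as an odd one.

\begin{thm}\label{interval}
Let $n=d=1$ and $|x|<1<y$. The expression
\begin{equation}\label{int}
\frac{\sin(\pi\alpha/2)}{\pi}\left(\frac{1-x^2}{y^2-1}\right)^{\sigma}
\frac{\Phi_0(x)\Psi_1(y)+\Phi_1(x)\Psi_0(y)}{(1+pq)(y-x)}
\end{equation}
equals $P^\lambda_{(-1,1)}(x,y)$ for $\sigma=\alpha/2$, and equals $P^\lambda_{[-1,1]^c}(y,x)$ for $\sigma=-\alpha/2$.
\end{thm}

\begin{proof}
For $d=1$ the two types are the even and the odd functions. Hence, for $r,\rho>0$,
\[
P^\lambda_\Omega(r,\pm\rho)=P^\lambda_\Omega(\pm r,\rho)=\tfrac12(\Pi_0\pm\Pi_1)(r,\rho).
\]
We apply \eqref{pm}, which holds for either $\eps$, and substitute \eqref{ab} as in the proof of Theorem \ref{radial}.
\end{proof}

\begin{rem}
The first case is the law represented by a contour integral in \cite[Theorem 4.6]{BMR2}. For $d=1$ the system \eqref{P} also has the constant solution $p=q=1$. For this solution
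\[
\Phi_i(r)=e^{\lambda(r-1)}\Bigl(\frac2{1+r}\Bigr)^{\sigma},\qquad
\Psi_i(r)=e^{-\lambda(r-1)}\Bigl(\frac{1+r}2\Bigr)^{\sigma},
\]
and \eqref{int} with $\sigma=\alpha/2$ becomes the half-line kernel of \cite[Theorem 4.4]{BMR2}. So the half-line and the interval are described by one formula, with two different solutions of \eqref{P}.
\end{rem}

We now add free coordinates, following the argument of \cite[Section 5]{BMR2}. For $1\leq k<n$ write $x=(x',\bar x)\in\R^{n-k}\times\R^k$.

\begin{cor}\label{cyl}
Let $D=\Omega\times\R^k$, where $\Omega=\Omega_\pm\subset\R^{n-k}$, and let $\lambda\geq0$. For $x\in D$ and almost every $y\notin\overline D$,
\[
P^\lambda_D(x,y)=\frac1{(2\pi)^k}\int_{\R^k}P_\Omega^{\sqrt{\lambda^2+|\xi|^2}}(x',y')\,\cos\bigl(\xi\cdot(\bar x-\bar y)\bigr)\,d\xi .
\]
The integral converges absolutely, and the kernel in it is given by \eqref{main} or \eqref{int}.
\end{cor}

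\begin{proof}
The time $\tau=\tau_D$ depends only on $R$ and the first $n-k$ coordinates of $B$. Given these, $\bar B_\tau-\bar x$ is Gaussian with characteristic function $e^{-|\xi|^2\tau/2}$. So the kernel under the integral is the Fourier transform of \eqref{defP} in $\bar y-\bar x$. Its integral over $y'$ and $\xi$ is at most $E^{(0,x)}[(2\pi/\tau)^{k/2}]$. This is finite, because $\tau$ is at least the exit time of $B$ from a small ball around $x$. Fourier inversion completes the proof.
\end{proof}

The choice $\lambda=0$, $k=n-1$, $\Omega=\Omega_-$ gives the law sought in \cite{KMP}.

\begin{cor}
Let $n\geq2$ and $x_1>1$. For the isotropic $\alpha$-stable process started at $x$, the place of first entrance into the slab $(-1,1)\times\R^{n-1}$ has the (possibly defective) density
\[
\frac{\sin(\pi\alpha/2)}{\pi(2\pi)^{n-1}}\left(\frac{x_1^2-1}{1-y_1^2}\right)^{\alpha/2}
\int_{\R^{n-1}}\frac{\Phi_0(y_1)\Psi_1(x_1)+\Phi_1(y_1)\Psi_0(x_1)}{(1+pq)(x_1-y_1)}
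\cos\bigl(\xi\cdot(\bar x-\bar y)\bigr)\,d\xi ,
\]
where $p,q,\Phi,\Psi$ are taken with $d=1$, $\sigma=-\alpha/2$ and $\lambda=|\xi|$.
\end{cor}

The fraction depends on $\xi$ only through $|\xi|$, so this is a one-dimensional Hankel transform.

\begin{rem}
Starting points off the hyperplane are handled as in \cite[Theorem 5.2]{BMR2}. Let $\mathbf Y$ start at $(z,x)$ with $z>0$, and let $T_0$ be the first zero of $R$. It is computed there that $E^{(z,x)}[e^{-\lambda^2T_0/2};B(T_0)\in dw]$ has the density
\[
J(w)=\frac{2^{1-\alpha/2}z^\alpha}{(2\pi)^{n/2}\Gamma(\alpha/2)}\Bigl(\frac\lambda\zeta\Bigr)^{(n+\alpha)/2}K_{(n+\alpha)/2}(\lambda\zeta),\qquad \zeta=\sqrt{z^2+|x-w|^2}.
\]
By the strong Markov property at $T_0$, the analogue of \eqref{defP} for this starting point is $J(y)+\int_DJ(w)P^\lambda_D(w,y)\,dw$, for each of the sets $D$ above.
\end{rem}

\begin{rem}
As in Wendel's formula for Brownian motion, time enters \eqref{main} through a Laplace transform and the angle through a series. We have not inverted the transform or summed the series, and we do not treat annuli or several parallel slabs.
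\end{rem}

\section{Appendix}

\subsection{Proof of uniqueness in Proposition \ref{unique}}

The proof adapts Krasnosel'skii's argument for concave monotone operators \cite{Kr}. Let $0<\sigma<1$, and let $(p,q)$ be a solution with the stated properties. The functions $u=-\log q\geq0$ and $v=-\log p\geq0$ satisfy
\[
u'=\frac\gamma t-2\sinh u,\qquad v'=2\sinh v-\frac\gamma t,\qquad
\gamma=d-1+2\sigma\tanh\frac{u+v}2\in[0,d+1].
\]
We need three facts.
\begin{itemize}
\item[(a)] $u=-\log t+O(1)$ as $t\to0$, and hence $\gamma(0+)=d-1+2\sigma$. Indeed, $q'\leq1$ gives $q\leq t$. For small $t$ we have $(t^{d+1}q)'\geq t^{d+1}(1-q^2)\geq t^{d+1}/2$, so $q\geq t/(2d+4)$.
\item[(b)] $\gamma>0$. Otherwise $d=1$ and $u=v=0$ at some point. Then $u\equiv v\equiv0$, contrary to (a).
\item[(c)] $u$ and $v$ are bounded on $[1,\infty)$. There $u'\leq d+1-2u$. Also $v'\geq2\sinh v-d-1$, so $v$ would blow up in finite time if $2\sinh v>d+1$ at some point.
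\end{itemize}

Take two such solutions, with indices $1$ and $2$. By (a) and (b), the ratio $\gamma_1/\gamma_2$ is continuous on $(0,1]$ and tends to $1$ at $0$. Suppose that its supremum $k$ over $(0,1]$ exceeds $1$. Then the supremum is attained. Put
\[
U=u_1-ku_2,\qquad V=v_1-kv_2,\qquad g=\gamma_1-k\gamma_2 ,
\]
so that $g\leq0$ on $(0,1]$, with equality somewhere. Since $\sinh(kz)\geq k\sinh z$ for $z\geq0$,
\begin{equation}\label{UV}
U'\leq g/t-2U\ \text{ where }U>0,\qquad V'\geq2V-g/t\ \text{ where }V>0 .
\end{equation}
Since $\tanh(kz)<k\tanh z$ for $z>0$, and $\gamma_2>0$, we also have
\begin{equation}\label{g}
g<2\sigma\Bigl(\tanh\frac{u_1+v_1}2-\tanh\frac{k(u_2+v_2)}2\Bigr)\leq\sigma\max(U+V,0).
\end{equation}

By (a), $U(0+)=-\infty$. On $(0,1]$ we have $U'<0$ wherever $U>0$. Hence $U\leq0$ on $(0,1]$.

Let $A=\sup_{t\geq1}\max(U,V,0)$, which is finite by (c). By \eqref{g}, $g/t\leq2\sigma A$ on $[1,\infty)$. The first inequality in \eqref{UV} and $U(1)\leq0$ give $U\leq\sigma A$ there. The second shows that $V-\sigma A$ grows exponentially once it is positive, so $V\leq\sigma A$ by (c). Thus $A\leq\sigma A$, and $A=0$.

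In particular $V(1)\leq0$. On $(0,1]$ we have $V'>0$ wherever $V>0$, so $V\leq0$ on $(0,1]$. Now \eqref{g} gives $g<0$ on all of $(0,1]$, a contradiction.

Therefore $\gamma_1\leq\gamma_2$ on $(0,1]$, and by symmetry $\gamma_1=\gamma_2$ there. On this interval
\[
(q_1-q_2)'=-(q_1+q_2+\gamma_1/t)(q_1-q_2),
\]
so $|q_1-q_2|$ is nonincreasing. It vanishes at $0+$, hence $q_1=q_2$. Since $\gamma$ determines $pq$, also $p_1=p_2$ on $(0,1]$. The two solutions therefore coincide on $(0,\infty)$. \qed

\end{document}
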